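\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\akt}[1]{\widehat{KT}_{#1}}
\newcommand{\abmw}[1]{\widehat{W}_{#1}}
\newcommand{\cl}{\operatorname{cl}}

\title[Cyclotomic BMW algebras by layering]{Cyclotomic Birman--Wenzl--Murakami algebras:\\ Freeness and realization as tangle algebras, by layering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a cyclotomic Birman--Wenzl--Murakami algebra over an admissible ground ring is free of rank $r^n(2n-1)!!$ and isomorphic to the cyclotomic Kauffman tangle algebra. Projecting tangles along the flagpole lets us compute the ideal of cyclotomic relations one strand at a time. The ground ring need not be an integral domain.
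\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the theorem of Goodman and Hauschild Mosley \cite{GH2,GH3} and of Wilcox and Yu \cite{WY2} on the structure of the cyclotomic Birman--Wenzl--Murakami (BMW) algebras.

\subsection{Background}
The BMW algebras \cite{BW,Mu} are an algebraic counterpart of Kauffman's link invariant \cite{Ka}. They are isomorphic to algebras of framed tangles modulo the Kauffman skein relations, and are free of rank $(2n-1)!!$ \cite{MT,MW}. If a vertical axis, the \emph{flagpole}, is removed from the space containing the tangles, one obtains the affine Kauffman tangle algebra $\akt n$. Turaev \cite{Tu} determined the skein algebra of closed tangles in this space. Goodman and Hauschild \cite{GH1} identified $\akt n$ with the affine BMW algebra $\abmw n$ of H\"aring-Oldenburg \cite{HO}.

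\subsection{Cyclotomic BMW algebras}
The algebra $\abmw n$ has a generator $y_1$ which carries the first strand around the flagpole. A monic polynomial $f$ of degree $r$ gives rise to two quotients. In the cyclotomic BMW algebra $W_{n,S,r}$ over a ring $S$, one imposes the single relation $f(y_1)=0$. In the cyclotomic Kauffman tangle algebra $KT_{n,S,r}$, one imposes the corresponding relation wherever a strand of any tangle passes near the flagpole. The second algebra is a quotient of the first. The problem is to show that they coincide and have the expected size.

\subsection{Admissibility}
Some condition on the parameters is needed. The one we use is that the elements $e_1,y_1e_1,\dots,y_1^{r-1}e_1$ of the two--strand algebra $W_{2,S,r}$ are linearly independent over $S$. This is part of the first of the equivalent conditions that define admissibility in \cite[Theorem 5.2 and Definition 5.3]{GH2}, following \cite{WY1}. Thus every ring that is admissible in the sense of \cite{GH2} is admissible in ours.

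\subsection{Results}
We prove that, for admissible $S$, the natural map $W_{n,S,r}\to KT_{n,S,r}$ is an isomorphism and both algebras are free of rank $r^n(2n-1)!!$ (Theorem \ref{thm:main}). This contains \cite[Theorem 5.5]{GH2}, where $S$ is also an integral domain.

The method is to view tangles from above, so that the flagpole appears as a puncture. The usual passage to descending diagrams then puts each strand in its own horizontal layer, and gives
$$
\akt n\;\cong\;\bigoplus_{\text{pairings}}P^{\otimes n},\qquad P=\akt 1=S[Y^{\pm1}].
$$
The same passage applies to a tangle containing a copy of $f(Y)$, because in this view no other strand crosses that copy. The strand carrying $f(Y)$ ends up alone in its layer. It may be an arc running in the prescribed direction, an arc running in the opposite direction, or a loop. Admissibility says that the second case reduces to the first and that the third gives zero. Hence the cyclotomic relations do nothing except replace each factor $P$ by $P/fP$.

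We quote two results, both about the affine algebras and both also used in \cite{GH2}: Turaev's theorem and the isomorphism $\abmw n\cong\akt n$ (Theorems \ref{thm:turaev} and \ref{thm:affine}). Nothing about cyclotomic algebras is quoted.

Section \ref{sec:affine} establishes the decomposition of $\akt n$. Section \ref{sec:cyclotomic} introduces the cyclotomic algebras and puts their relations in layered form. Section \ref{sec:admissible} brings in admissibility and proves the theorem. Section \ref{sec:remarks} contains two remarks.

\subsection{Related work, and acknowledgments}
The earlier proofs obtain linear independence from an auxiliary construction. Goodman and Hauschild Mosley \cite{GH2,GH3} construct a Markov trace and a universal admissible domain, and determine the semisimple structure of the algebras over its field of fractions. Wilcox and Yu \cite{WY2} find a spanning set by algebraic calculation, and then construct a nondegenerate trace over a generic admissible ring. They already allow arbitrary commutative rings, so it is the proof, and not the statement, that is new here. Rui, Si and Xu \cite{RX,RS} construct seminormal representations. Gao, Rui and Song \cite{GRS} prove a basis theorem for the cyclotomic Kauffman category by means of quantum groups and parabolic category $\mathcal O$. Savage and Webster \cite{SW} give a concise account of the admissibility conditions through generating functions. The present proof needs no representations, no generic admissible ring, and no explicit form of the admissibility relations.

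Several of its ingredients are borrowed. Descending diagrams are a standard tool \cite{LM,MT,Tu}; for their use in thickened surfaces see \cite{Li}. The freeness of $\akt n$ is due to \cite{GH1}. The determinant argument in Proposition \ref{prop:basis} follows \cite{MT} and \cite[Proposition 4.7]{GH1}, and our layered tangles play the role of the flagpole descending diagrams of \cite{GH2}. The idea of reading admissibility from two strands comes from \cite{AMR,WY1}. The closest precedent for our main step is \cite[Proposition 4.3]{GH2}, where all terms of a cyclotomic relation among \emph{closed} tangles are straightened simultaneously. What we add is that this can be done for tangles with endpoints, in the projection along the flagpole, and that it then determines the whole ideal of relations.

\section{A layered basis of the affine Kauffman tangle algebra}\label{sec:affine}

\subsection{The affine Kauffman tangle and BMW algebras}
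Throughout, $S$ is a commutative unital ring with elements $\rho,q,\delta_0,\delta_1,\dots$, such that $\rho,q,\delta_0$ are invertible and
\begin{equation}\label{eq:ground}
\rho\inv-\rho=(q\inv-q)(\delta_0-1).
\end{equation}

Let $D$ be the closed unit disc, $A=D\setminus\{0\}$, $I=[0,1]$, and $M=A\times I$. The missing axis is the flagpole. The boundary $\partial M$ consists of the top face, the bottom face, and the \emph{wall} $\partial D\times I$. A \emph{sleeve} is a subset $A'\times I'$, where $A'\subset A$ is a smaller concentric punctured disc and $I'$ is a closed interval in the interior of $I$. We regard a sleeve as a rescaled copy of $M$.

Tangles in $M$ are unoriented, framed by a normal vector field, and taken up to isotopy fixing their framed endpoints. Fix $0<a_1<a_2<\dots<1$, and let $Z_n$ consist of the points $(a_i,0)$ and $(a_i,1)$ for $1\le i\le n$. An $(n,n)$--tangle is one with endpoints $Z_n$. The product $ab$ places $b$ above $a$.

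Let $X$ be the $(1,1)$--tangle that descends while going once around the flagpole, and let $X_1$ be $X$ together with $n-1$ vertical strands further out. Let $G_i$ and $E_i$ be the usual crossing and cup--cap on strands $i$ and $i+1$. Signs and framings are as in \cite{GH1,GH2}. The \emph{closure} $\cl(T)$ of a $(1,1)$--tangle joins its ends by an arc running along the wall. Put $\varTheta_j=\cl(X^j)$.

\begin{definition}
For a finite set $Z$ of framed points of $\partial M$, let $V(Z)$ be the $S$--module generated by the tangles with endpoints $Z$, subject to the following relations.
\begin{enumerate}
\item If four tangles agree outside a ball, and inside it are the two crossings and their horizontal and vertical smoothings, then $T_+-T_-=(q\inv-q)(T_h-T_v)$.
\item A full twist of the framing multiplies a tangle by $\rho^{\pm1}$.
\item For $j\ge0$, inserting $\varTheta_j$ in a sleeve disjoint from a tangle multiplies the tangle by $\rho^{-j}\delta_j$.
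\end{enumerate}
The \emph{affine Kauffman tangle algebra} is $\akt n=V(Z_n)$. We put $Y=\rho X$ and $Y_1=\rho X_1$.
\end{definition}

The translation into diagrams drawn beside the flagpole is in \cite[Section 2]{GH1}. Since the relations are local, the ways of gluing tangles used below are all well defined on the modules $V(Z)$.

\begin{theorem}[Turaev \cite{Tu}; in this form, {\cite[Section 2.4]{GH1}}]\label{thm:turaev}
The module $V(\emptyset)$ is free of rank one, generated by the empty link.
\end{theorem}

We therefore regard every link in $M$ as an element of $S$.

\begin{definition}
The \emph{affine BMW algebra} $\abmw n$ is generated over $S$ by invertible elements $y_1,g_1,\dots,g_{n-1}$ and elements $e_1,\dots,e_{n-1}$. The elements $g_i,e_i$ commute with $g_j,e_j$ for $|i-j|\ge2$, and with $y_1$ for $i\ge 2$. The remaining relations are
\begin{gather*}
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad y_1g_1y_1g_1=g_1y_1g_1y_1,\\
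e_ie_{i\pm1}e_i=e_i,\qquad g_ig_{i\pm1}e_i=e_{i\pm1}e_i,\qquad e_ig_{i\pm1}g_i=e_ie_{i\pm1},\\
e_i^2=\delta_0e_i,\qquad e_1y_1^je_1=\delta_je_1\ \ (j\ge1),\qquad g_i-g_i\inv=(q\inv-q)(e_i-1),\\
g_ie_i=e_ig_i=\rho\inv e_i,\qquad e_ig_{i\pm1}e_i=\rho e_i,\qquad e_1y_1g_1y_1=y_1g_1y_1e_1=\rho e_1.
\end{gather*}
\end{definition}

\begin{theorem}[Goodman and Hauschild \cite{GH1}]\label{thm:affine}
The assignments $y_1\mapsto Y_1$, $g_i\mapsto G_i$, $e_i\mapsto E_i$ define an isomorphism $\abmw n\to\akt n$.
\end{theorem}

In particular, $\akt1$ is the ring of Laurent polynomials $P=S[Y^{\pm1}]$.

\subsection{Moving the endpoints}
A \emph{motion} from $Z$ to $Z'$ is an isotopy of framed points in $\partial M$. Attaching its trace in a collar of $\partial M$ gives an isomorphism $V(Z)\to V(Z')$. This isomorphism depends only on the homotopy class of the motion.

For a finite set $Z\subset\partial D$, we write $V(Z)$ for the module with endpoints on the wall over the points of $Z$, framed vertically. We identify the modules for different heights of these endpoints by sliding vertically. If $Z'$ and $Z''$ are disjoint subsets of $\partial D$, placing $v$ in a layer above $w$ gives an associative bilinear product
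$$
V(Z')\times V(Z'')\to V(Z'\cup Z''),\qquad (v,w)\mapsto v*w.
$$

For each ordered pair of distinct points $z,z'\in\partial D$, fix a motion of $Z_1$ of the following kind. The top point crosses the top face and goes down the wall to $(z,2/3)$. The bottom point crosses the bottom face and goes up the wall to $(z',1/3)$. We denote the resulting isomorphism by
$$
\gamma_{zz'}:P\to V(\{z,z'\}).
$$
An arc that descends monotonically from $z$ to $z'$ is the image under $\gamma_{zz'}$ of a monotone $(1,1)$--tangle.

\subsection{Descending diagrams}\label{sec:descending}
Let $Z\subset\partial D$ have $2n$ points. A \emph{diagram} is a generic projection of a tangle to $A$, with the over-- and under--crossings recorded and the framing vertical. Up to a power of $\rho$, every tangle is given by a diagram.

A \emph{traversal} of a diagram consists of an ordering of its components, an orientation of each, and a base point on each loop. The diagram is \emph{descending} if every crossing is first reached along its upper branch. We shall use two standard facts.
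\begin{enumerate}
\item[(D1)] Assign a traversal to every diagram, in a way that ignores which branch of each crossing is the upper one. Then every diagram is a linear combination of descending diagrams. Indeed, switching a crossing changes a diagram by a combination of diagrams with fewer crossings, so this follows by induction on the number of crossings.
\item[(D2)] A descending diagram lifts to a tangle whose height decreases throughout the traversal, except that each loop is closed by a vertical segment over its base point. The components then lie in disjoint horizontal layers. So, up to a power of $\rho$, the diagram is the $*$--product of its components, taken in order.
\end{enumerate}

\subsection{The layered basis}
There are $(2n-1)!!$ ways to partition $Z$ into pairs. For each such pairing $d$, choose a \emph{listing}: an order $c_1,\dots,c_n$ on its pairs, and an order $c_i=(z_i,z_i')$ within each pair. Define
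$$
\Phi_d:P^{\otimes n}\to V(Z),\qquad
p_1\otimes\dots\otimes p_n\mapsto\gamma_{z_1z_1'}(p_1)*\dots*\gamma_{z_nz_n'}(p_n).
$$

\begin{proposition}\label{prop:basis}
For any choice of listings, the map $\Phi=\sum_d\Phi_d:\bigoplus_dP^{\otimes n}\to V(Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
Traverse the arcs of each diagram in the listed order, and then its loops. By (D1) and (D2), $V(Z)$ is spanned by products of single arcs, in the listed order, and single loops. The loops are scalars, and each $\gamma_{zz'}$ is onto. Hence $\Phi$ is onto.

It remains to show that the tangles $T_{d,k}=\Phi_d(X^{k_1}\otimes\dots\otimes X^{k_n})$, for $k\in\Z^n$, are linearly independent. The presentation of $V(Z)$ is compatible with change of rings. So it suffices to show that they form a basis over the ring $\varLambda$ obtained from $\Z[\rho^{\pm1},q^{\pm1},\delta_0^{\pm1},\delta_1,\delta_2,\dots]$ by imposing \eqref{eq:ground}. This ring is a domain, because \eqref{eq:ground} has degree one in $\delta_0$ and its two coefficients are coprime.

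Placing $T$ above $T'$, and joining corresponding endpoints by vertical segments with a fixed framing, defines a bilinear form $\langle T,T'\rangle\in V(\emptyset)=\varLambda$. Now set $\rho=q=1$. A link whose components have winding numbers $w_1,\dots,w_s$ then takes the value $\delta_{|w_1|}\cdots\delta_{|w_s|}$ in $\Z[\delta_0^{\pm1},\delta_1,\dots]$, since this expression satisfies the specialized relations.

The link $\langle T_{d,k},T_{d',k'}\rangle$ has fewer than $n$ components if $d\ne d'$. If $d=d'$, it has $n$ components, with winding numbers $\pm(k_i-k_i')$. The specialized form therefore equals $\delta_0^n$ on the diagonal and has degree less than $n$ in $\delta_0$ elsewhere. So the Gram determinant of any finite set of the $T_{d,k}$ specializes to a monic polynomial in $\delta_0$, and is nonzero in $\varLambda$. The $T_{d,k}$ are thus independent over $\varLambda$.
\end{proof}

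\section{The cyclotomic BMW and Kauffman tangle algebras}\label{sec:cyclotomic}

\subsection{Definition of the cyclotomic algebras}
Fix a monic polynomial $f$ over $S$ of degree $r\ge1$, with invertible constant term. The case considered in \cite{GH2} is $f(t)=(t-u_1)\cdots(t-u_r)$ with invertible $u_i$. We write $fP$ for the ideal $f(Y)P$. The quotient $P/fP$ is free with basis $1,Y,\dots,Y^{r-1}$.

Suppose that a tangle meets a sleeve in the identity $(1,1)$--tangle. Replacing that piece by $f(Y)$ gives an element of $V(Z)$, which we call a \emph{marked tangle}. Let $N(Z)$ be the span of the marked tangles. A motion from $Z$ to $Z'$ carries $N(Z)$ onto $N(Z')$.

\begin{definition}
The \emph{cyclotomic BMW algebra} $W_{n,S,r}$ is the quotient of $\abmw n$ by the relation $f(y_1)=0$. The \emph{cyclotomic Kauffman tangle algebra} is $KT_{n,S,r}=\akt n/N$, where $N=N(Z_n)$.
\end{definition}

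Let $J$ be the two--sided ideal of $\akt n$ generated by $f(Y_1)$. Then $J\subseteq N$ and, by Theorem \ref{thm:affine}, $W_{n,S,r}\cong\akt n/J$. The natural map $W_{n,S,r}\to KT_{n,S,r}$ is the quotient map $\akt n/J\to\akt n/N$.

\subsection{Layering a marked tangle}
Let $Z\subset\partial D$ have $2n$ points, with any choice of listings.

\begin{lemma}\label{lem:marked}
The module $N(Z)$ is contained in the span of the following elements:
\begin{enumerate}
\item[(a)] products $v_1*\dots*v_n$, where $c_1,\dots,c_n$ is the listing of a pairing, $v_j\in V(c_j)$ for all $j$, and some $v_i$ lies in $\gamma_{z_iz_i'}(fP)$ or in $\gamma_{z_i'z_i}(fP)$;
\item[(b)] multiples $\cl(h)\,v$, where $h\in fP$ and $v\in V(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a marked tangle and shrink its sleeve $A'\times I'$ toward the flagpole, dragging the two ends along. The part of the tangle outside the original sleeve is at a positive distance from the flagpole. So we can arrange that the cylinder $A'\times I$ contains only $f(Y)$ and two horizontal leads, one to the top of the sleeve and one to its bottom. The sleeve can now be raised, lowered or compressed within the cylinder without meeting anything.

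Outside the cylinder we have a diagram in $A\setminus A'$, with two extra ends on the inner circle. We count only the crossings of this outer diagram. Switching or smoothing one of them gives another marked diagram of the same kind.

Traverse the arcs in the listed order, and then the loops. Orient the marked component so that it passes \emph{down} through the sleeve. If it is a loop, take as its base point a point of its projection farthest from the puncture. The remaining choices are arbitrary. By the induction in (D1), it is enough to treat descending marked diagrams. Because of the chosen orientation, (D2) applies to these as well: the sleeve occupies the range of heights at which the traversal reaches it. So the element is, up to a power of $\rho$, a $*$--product of single components, with the arcs in the listed order. The unmarked loops are scalars.

Suppose that the marked component is an arc, oriented from $z$ to $z'$. It descends from $z$ to the sleeve, and from the sleeve to $z'$. Hence it equals $\gamma_{zz'}(T'f(Y)T'')$ for some $(1,1)$--tangles $T'$ and $T''$. Since $T',T''\in P$, we have an element of type (a).

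Suppose that the marked component is a loop. By the choice of base point, its vertical segment can be pushed radially out to the wall without meeting the rest of the loop. This exhibits the loop as $\cl(T'f(Y)T'')$, and we have an element of type (b).
\end{proof}

\subsection{The ideal generated by the polynomial relation}
We now make a particular choice of $Z$ and of the listings. Move the top points of $Z_n$ across the top face to its rim, and the bottom points across the bottom face to its rim, so that all $2n$ points have distinct projections to $\partial D$. Let $Z$ be the set of these projections, and use this motion to identify $\akt n$ with $V(Z)$. Call a point of $Z$ \emph{upper} or \emph{lower} according to the face it came from.

In each pairing, list first the pairs of upper points, then the mixed pairs, and last the pairs of lower points. Within a mixed pair, list the upper point first. Define
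$$
L=\operatorname{span}\{\Phi_d(p_1\otimes\dots\otimes p_n):\ d\text{ a pairing, and }p_i\in fP\text{ for some }i\}.
$$
By Proposition \ref{prop:basis},
\begin{equation}\label{eq:quotient}
\akt n/L\;\cong\;\bigoplus_d\,(P/fP)^{\otimes n}.
\end{equation}

\begin{lemma}\label{lem:ideal}
$L\subseteq J$.
\end{lemma}

\begin{proof}
Consider $\Phi_d(p_1\otimes\dots\otimes p_n)$ with $p_i\in fP$. To view it in $\akt n$, we extend each upper point by a vertical lead up the wall and each lower point by a vertical lead down the wall. Then we attach a braid at the top and another at the bottom.

Take a thin horizontal slab containing the factor $f(Y)$ of the $i$--th layer, with $z_i$ above it and $z_i'$ below it. The only other strands in the slab are the leads of upper points lying below it and of lower points lying above it. There are at most $n-1$ such leads:
\begin{itemize}
\item If $c_i$ is a pair of upper points, then no lower point lies above the slab, and the upper point $z_i$ does not lie below it.
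\item If $c_i$ is a pair of lower points, the same argument applies upside down.
\item If $c_i$ is mixed, then each of the other mixed pairs contributes one lead, and the remaining pairs contribute none.
\end{itemize}
Thus $m\le n$ strands cross the slab, counting the one that carries $f(Y)$. Also $m\equiv n\pmod2$, since the tangle above the slab has $m+n$ endpoints.

Pushing a finger of a strand through the slab, near the wall, increases $m$ by two. So we may assume $m=n$. After the vertical strands are moved to their standard positions, the slab contains $f(Y_1)$, and the parts above and below it belong to $\akt n$. The element therefore lies in $J$.
\end{proof}

\section{Admissibility}\label{sec:admissible}

\begin{definition}
The ring $S$, with its parameters and the polynomial $f$, is \emph{admissible} if $e_1,y_1e_1,\dots,y_1^{r-1}e_1$ are linearly independent over $S$ in $W_{2,S,r}$.
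\end{definition}

By division with remainder, admissibility implies that
\begin{equation}\label{eq:adm}
h\in P\ \text{ and }\ h(y_1)e_1=0\text{ in }W_{2,S,r}\quad\Longrightarrow\quad h\in fP.
\end{equation}

\begin{lemma}\label{lem:two}
Suppose that $S$ is admissible. Then:
\begin{enumerate}
\item $\cl(h)=0$ for every $h\in fP$.
\item $\gamma_{zz'}(fP)=\gamma_{z'z}(fP)$ for all distinct $z,z'\in\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\akt2$ with $\abmw2$ by Theorem \ref{thm:affine}. Write $E_1=CC'$, where $C$ is the arc joining the two bottom points and $C'$ is the arc joining the two top points.

(1) We have $E_1h(Y_1)E_1=\cl(h)E_1$ in $\akt2$. For $h\in fP$, the left side vanishes in $W_{2,S,r}$. Thus $\cl(h)e_1=0$ there, and $\cl(h)=0$ by admissibility.

(2) Let $Z^0=\{(a_1,0),(a_2,0)\}$ and $U=V(Z^0)$. This is a left $\akt2$--module. Moving the top point of $Z_1$ outward, down the wall, and in to $(a_2,0)$ gives an isomorphism
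$$
\beta:P\to U,\qquad h\mapsto h(Y_1)C.
$$
We first show that $\beta(fP)$ is a submodule of $U$. Let $b\in\akt2$ and $h\in fP$, and write $b\,h(Y_1)C=h'(Y_1)C$ with $h'\in P$. Composing with $C'$ gives
$$
b\,h(Y_1)E_1=h'(Y_1)E_1\quad\text{in }\akt2.
$$
The left side vanishes in $W_{2,S,r}$, so $h'\in fP$ by \eqref{eq:adm}.

Now the automorphism $\beta\,\gamma_{z'z}\inv\gamma_{zz'}\,\beta\inv$ of $U$ is induced by a motion from $Z^0$ to itself. The open annulus $\partial M$ can be shrunk into the bottom face by an isotopy that fixes a neighborhood of $Z^0$. So this motion is homotopic to one within the bottom face. Such a motion acts on $U$ as multiplication by a framed braid in $\akt2$, and therefore maps $\beta(fP)$ into itself. Hence $\gamma_{zz'}(fP)\subseteq\gamma_{z'z}(fP)$. The opposite inclusion follows by exchanging $z$ and $z'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be admissible. For every $n$, the natural map $W_{n,S,r}\to KT_{n,S,r}$ is an isomorphism, and both algebras are free $S$--modules of rank $r^n(2n-1)!!$.
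\end{theorem}

\begin{proof}
By Lemma \ref{lem:two}, the elements of type (b) in Lemma \ref{lem:marked} are zero, and those of type (a) belong to $L$. Together with Lemma \ref{lem:ideal}, this gives
$$
N\subseteq L\subseteq J\subseteq N.
$$
So the three submodules are equal. The equality $J=N$ says that $W_{n,S,r}\to KT_{n,S,r}$ is an isomorphism. By \eqref{eq:quotient}, the equality $N=L$ identifies $KT_{n,S,r}$ with a direct sum of $(2n-1)!!$ free modules of rank $r^n$. For $n=0$, the same argument gives $N=0$, and both algebras are $S$.
\end{proof}

The proof also gives a basis, namely the layered elements $\Phi_d(Y^{k_1}\otimes\dots\otimes Y^{k_n})$ with $0\le k_i<r$.

\section{Remarks on the hypotheses}\label{sec:remarks}

\begin{remark}
For $n=0$, only type (b) occurs in Lemma \ref{lem:marked}. Hence $KT_{0,S,r}=S$ as soon as $\cl(fP)=0$, which is the weak admissibility condition of \cite{GH2}. This recovers \cite[Proposition 4.3]{GH2}, on which the existence of the Markov trace rests. What full admissibility adds is Lemma \ref{lem:two}(2), which says that the cyclotomic relation on an arc does not depend on the direction in which the arc is read.
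\end{remark}

\begin{remark}
We have not assumed that $S$ is a domain, that $q-q\inv$ is not a zero divisor, or that $f$ splits. We have kept the assumption of \cite{GH2} that $\delta_0$ is invertible, only because the two quoted theorems are stated under it. Wilcox and Yu \cite{WY2} dispense with that assumption as well.
\end{remark}

\end{document}
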